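# Raychaudhuri equation in *k*-essence geometry without symmetry: a sharp threshold for generic caustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the emergent geometry of a Dirac–Born–Infeld (DBI) *k*-essence field on a flat Friedmann–Lemaître–Robertson–Walker (FLRW) background with toroidal slices. Near the Big Bang the scale factor behaves like $t^q$, with $0<q\le 2/3$. The known singularity criteria for this geometry concern homogeneous fields and are conditional on inequalities for the unknown solution. We remove both restrictions. Every solution with data near a homogeneous rolling one has unbounded emergent scalar curvature in the past. If $q<1/2$, all these solutions reach the Big Bang. If $1/2\le q\le2/3$, which includes radiation and dust, an open and dense set of them ends in a caustic at positive scale factor, where the gravitational metric is regular. We also show, for any scale factor and without smallness, that the homogeneous model has the largest mean emergent age at given charge.

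## I. Introduction

The Raychaudhuri equation [1] turns the convergence of a family of world lines into a Riccati inequality, and it underlies the singularity theorems [2]. In *k*-essence it can be applied to a second metric, the emergent metric, whose cones guide the perturbations of the scalar field [3]. One may then ask whether the emergent spacetime is singular, and whether its singularity is the gravitational one.

Das, Panda, Manna and Ray [4] studied this question for a DBI field $\phi(t)$ on a flat FLRW background. They described singular, non-singular and caustic-forming models, each conditional on an inequality involving three time derivatives of $\phi$. Later work added modified gravity, non-affine congruences and fermions [5–7]. Such conditions do not say which initial data lead to which behaviour, or whether the behaviour survives inhomogeneity.

DBI caustics have their own literature. Felder, Kofman and Starobinsky [8] found them through a free-streaming approximation and numerical work. Singularities of the equivalent extremal surface equation are analysed in [9,10], and simple waves are known to stay regular [11]. Babichev et al. [12] treat fields depending on one spatial variable, also in an expanding universe, and exclude caustics while hyperbolicity holds.

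For fluids of constant sound speed, Beyer and Oliynyk proved stability towards the Big Bang when that speed is large [13]. For small speeds there is numerical evidence of spikes [14], and there are extremely tilted solutions launched from sufficiently early slices [15]. In the expanding direction, the integral $\int a^{-2}dt$ decides the stability of dust [16,17].

We prove that the same integral, taken towards the Big Bang, separates two regimes of the full DBI equation. If it converges, no solution near the homogeneous one forms a caustic. If it diverges, the generic one does. To our knowledge, neither statement was known.

Several tools are borrowed. We use the orthogonal gauge for membranes [18] and Alinhac's good unknown [19]. From work on shocks and on stable Big Bangs [20,21] we take the strategy of letting high-order energies diverge at a controlled rate. Here the Raychaudhuri equation supplies that rate, and a degree argument gives genericity.

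Section II sets up the geometry, and Sec. III derives the focusing equation. Section IV discusses the cosmological models and states the main theorem. Section V proves it, and Sec. VI concludes.

## II. *k*-essence emergent geometry

We use the model of [4] with the opposite overall sign of the metric:

$$g=-dt^2+a(t)^2|dy|^2,\qquad L=1-V\sqrt{1-2X},\qquad \bar G=g+d\phi\otimes d\phi. \tag{1}$$

Here $y\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, $V>0$ is constant, and $X=-\frac12g^{-1}(d\phi,d\phi)$. The background is prescribed, and $H=\dot a/a$. With $c_s=\sqrt{1-2X}$ and $p=\partial_y\phi$, the field equation is

$$\partial_t(a^3\phi_t/c_s)=\operatorname{div}_y(ap/c_s). \tag{2}$$

A *solution* is a smooth real function satisfying (2) with $c_s>0$. Its graph $z=\phi$ has induced metric $\bar G$ in $g+dz^2$. Since $\sqrt{-\bar G}=c_s\sqrt{-g}$, the graph has zero mean curvature.

Define $\gamma\ge1$, a unit vector $n\in\mathbb R^4$ and an angle $\beta\in(0,\pi)$ by

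$$\gamma=\sqrt{1+|p|^2/a^2},\qquad n=(\nu,n_4)=\frac{(-p/a,\,1)}{\gamma},\qquad \phi_t=\gamma\cos\beta,\quad c_s=\gamma\sin\beta. \tag{3}$$

Let a dot denote $\partial_t+a^{-1}\cos\beta\,\nu\cdot\partial_y$. The identity $\partial_tp=\partial_y\phi_t$ and Eq. (2) become

$$\dot p=-\gamma\sin\beta\,\partial_y\beta,\qquad \dot\beta=a^{-1}\sin\beta\operatorname{div}_y\nu+3H\sin\beta\cos\beta. \tag{4}$$

This system is symmetrized by $\operatorname{diag}(\Pi/(a\gamma)^2,1)$, where $\Pi=I-\nu\nu^T$. We use three standard facts about such systems [22].

- Smooth data at $t_0$ determine a unique maximal solution on an interval $(t_*,t_0]$.
- On compact subintervals, the solution depends smoothly on the data.
- If the background is regular at $t_*$, then either $(p,\beta)$ leaves every compact subset of $\mathbb R^3\times(0,\pi)$, or $\partial_y(p,\beta)$ is unbounded.

## III. Derivation of the Raychaudhuri equation without symmetry

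Fix a time $t_1$, and define $y(t,x)$ by $\dot y=a^{-1}\cos\beta\,\nu$ and $y(t_1,x)=x$. From now on $\partial_i=\partial/\partial x^i$, and the dot is $\partial_t$ at fixed $x$. Put

$$Y=(y,\phi),\quad \Lambda=\operatorname{diag}(a,a,a,1),\quad \mathsf P=\operatorname{diag}(1,1,1,0),\quad E_i=\Lambda\partial_iY,\quad h_{ij}=E_i\cdot E_j.$$

Then $E_i\perp n$, and

$$\Lambda\dot Y=\cos\beta\,n,\qquad \bar G=-\sin^2\!\beta\,dt^2+h_{ij}dx^idx^j, \tag{5}$$

$$\dot E_i=\partial_i(\cos\beta\,n)+H\mathsf PE_i. \tag{6}$$

Let $E^i=h^{ij}E_j$, and let $\nabla=E^i\partial_i$ be the tangential gradient. The shape operator $W=\nabla n$ is symmetric on $n^\perp$. For $\xi\in\mathbb R^3$ we write $E\xi=\xi^iE_i$, so that $WE\xi=\partial_\xi n$.

Differentiating $n\cdot E_i=0$, and using $\operatorname{tr}W=a^{-1}\operatorname{div}_y\nu$, gives

$$\dot n=\sin\beta\,\nabla\beta-H(\mathsf Pn-|\nu|^2n),\qquad \dot\beta=\sin\beta\operatorname{tr}W+3H\sin\beta\cos\beta. \tag{7}$$

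For $U=(n,\beta)$ and $Z^i=\sin\beta\,E^i$, this is a symmetric system with a fixed smooth function $f$:

$$\dot U=B(Z^i)\partial_iU+Hf(U),\qquad B(Z)=\begin{pmatrix}0&Z\\ Z^T&0\end{pmatrix}. \tag{8}$$

Let $F=a\,\partial_xy$ be the first three rows of $E$. Then $\sqrt{\det h}=\det(E,n)=\gamma\det F$. Define $\mu$ and $\kappa=\gamma\mu$ by

$$\sin\beta=\mu\det(E,n)=\kappa\det F. \tag{9}$$

Thus $Z^i$ is $\mu$ times the $i$th cofactor vector of the matrix $(E,n)$. In particular it contains no inverse Jacobian. Equations (4), (6) and (7) give

$$\frac{\dot\mu}\mu=H(|\nu|^2-3\sin^2\!\beta),\quad \frac{\dot\kappa}\kappa=-3H\sin^2\!\beta-\frac{\nu\cdot\dot p}{a\gamma},\quad \dot p=-a\gamma\kappa(\operatorname{cof}F)\partial_x\beta. \tag{10}$$

The curves of constant $x$ are $\bar G$-orthogonal to the slices. For homogeneous fields they are the comoving geodesics, and in general they are accelerated. Their expansion is

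$$\Theta=\frac{\cos\beta\operatorname{tr}W+H(3-|\nu|^2)}{\sin\beta}. \tag{11}$$

We need the Raychaudhuri equation one eigenvalue at a time. Let $\chi$ be the largest eigenvalue $\chi_+$ or the smallest eigenvalue $\chi_-$ of $W$, with unit eigenvector $v=E\xi$. It is locally Lipschitz in $t$. Wherever it is differentiable, its derivative equals that of $(E\xi\cdot\partial_\xi n)/|E\xi|^2$ at fixed $\xi$. Hence $\dot\chi=-\chi\,v\cdot\dot E\xi+v\cdot\partial_\xi\dot n$, that is,

$$\dot\chi=-\cos\beta\,\chi^2-H(2|\mathsf Pv|^2-|\nu|^2)\chi+v\cdot\partial_\xi(Z^i\partial_i\beta). \tag{12}$$

The last term comes from the pressure of the field and has no sign.

Finally we compute the curvature. In the orthonormal frame $(e_0,\dots,e_4)$ of $g+dz^2$, the unit normal of the graph is $\mathcal N=(\cos\beta\,e_0+n)/\sin\beta$. The unit tangent of the congruence is $(e_0+\cos\beta\,n)/\sin\beta$.

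After multiplication by $\sin\beta$, the second fundamental form has spatial part $\mathcal K=W+H\cos\beta\,\mathsf P$, restricted to $n^\perp$, and mixed part $\omega=\nabla\beta-H\sin\beta(\mathsf Pn-|\nu|^2n)$. Its time-time component is $\operatorname{tr}\mathcal K$, because the mean curvature vanishes. The Gauss equation therefore relates the scalar curvatures by

$$\sin^2\!\beta\,\bar R=\sin^2\!\beta\,R-2J-(\operatorname{tr}\mathcal K)^2-|\mathcal K|^2+2|\omega|^2, \tag{13}$$

where

$$J=\sin^2\!\beta\,\mathrm{Ric}(\mathcal N,\mathcal N)=-3\cos^2\!\beta\,\frac{\ddot a}a+|\nu|^2\Big(\frac{\ddot a}a+2H^2\Big).$$

## IV. Analysis of cosmological models

For a homogeneous solution, $a^3\cot\beta$ is a constant $Q$, which we take positive. Then $c_s=a^3/\sqrt{a^6+Q^2}$, emergent proper time is $d\tau=c_sdt$, and $\Theta=3H/c_s$. It follows that

$$\frac{d\Theta}{d\tau}+\frac{\Theta^2}3=\frac3{c_s^2}\Big(\frac{\ddot a}a-3H^2\dot\phi^2\Big). \tag{14}$$

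The homogeneous field therefore always adds to the focusing. This differs from [4], where $\partial_t$ is treated as a $\bar G$-unit vector, and where Eq. (22) lacks the factor $3$ in $\ddot\phi=-3H\dot\phi(1-\dot\phi^2)$. We do not rely on those formulas.

A causal geodesic with comoving momentum $P$ has affine element $c_s\,dt/\sqrt{\epsilon+P^2/a^2}$, with $\epsilon=0$ or $1$. So a homogeneous model is causally geodesically complete in a given time direction exactly when $\int\min(1,a^4)\,dt$ diverges in that direction.

Inhomogeneity of any size cannot increase the mean emergent age.

**Proposition 1.** *Let $a>0$ be arbitrary, and let $\phi$ be a solution on $[t',t'']\times\mathbb T^3$ with $X>0$ and $\phi_t>0$. Let $Q$ be the spatial mean of the charge density $\varrho=a^3\phi_t/c_s$. The charge-weighted mean of the $\bar G$-lengths of the flow lines of the current in (2) satisfies*

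$$\langle\tau\rangle\le\int_{t'}^{t''}\frac{a^3\,dt}{\sqrt{a^6+Q^2}}. \tag{15}$$

*Equality holds exactly for homogeneous solutions.*

*Proof.* The flow has velocity $-p/(a^2\phi_t)$ and preserves $\varrho\,d^3y$. Along it, $d\tau/dt=c_s\sqrt{2X}/\phi_t$. Since $2X=1-\gamma^2\sin^2\beta$,

$$\varrho\frac{d\tau}{dt}=a^3\sqrt{2X}\le a^3\cos\beta=\frac{a^3\varrho}{\sqrt{a^6+\varrho^2}}.$$

The right side is concave in $\varrho>0$, so Jensen's inequality gives (15). Equality forces $\gamma\equiv1$, that is, $p\equiv0$. ∎

We now take a background on $(0,t_0]$ such that, as $t\to0$,

$$t^{-q}a\to a_0>0,\qquad tH\to q,\qquad t^2\ddot a/a\to q(q-1),\qquad 0<q\le2/3. \tag{16}$$

For a universe dominated by a fluid with equation of state parameter $w$, one has $q=2/(3+3w)$. Thus (16) covers every $w\ge0$.

**Theorem.** *Assume (16), and fix a homogeneous solution with $Q>0$. Its data $(\phi,\phi_t)$ at $t_0$ have an open neighbourhood $\mathcal U$ in $C^\infty(\mathbb T^3)^2$ with the following properties.*

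*There is a time $t_1>0$ such that every solution with data in $\mathcal U$ has $t_*<t_1$ and obeys*

$$0<c_s<1,\qquad \bar R\le-\frac{q}{t^2c_s^2}\qquad\text{on }(t_*,t_1]\times\mathbb T^3. \tag{17}$$

*It belongs to one of two cases.*

*Case A (emergent Big Bang). Here $t_*=0$, and $c_s\to0$ and $\bar R\to-\infty$ uniformly as $t\to0$.*

*Case B (caustic). Here $t_*>0$ and $d\phi$ stays bounded. Along some curve $x=x_*$, as $t\downarrow t_*$,*

$$\det\partial_xy\to0,\quad c_s\to0,\quad (t-t_*)\chi_+\to1,\quad \Theta\to+\infty,\quad \bar R\to-\infty.$$

*Moreover:*

*(i) If $q<1/2$, all data in $\mathcal U$ belong to Case A.*

*(ii) If $1/2\le q\le2/3$, the data in Case B form an open and dense subset of $\mathcal U$.*

The expansion refers to the future direction, so $\Theta\to+\infty$ means focusing towards the past. By (5), both singularities are reached in finite emergent proper time.

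The threshold can be anticipated by neglecting pressure. Then $p$ is constant at fixed $x$, and at a critical point of $\phi$ one finds $\partial_xy=I+(\int_t^{t_1}a^{-2}dt')\,\partial_xp$. A proof must control the pressure up to the singularity, however degenerate that singularity is.

## V. Focusing theorem

Set $b=\min(q,1/3)$, $\ell=t^b$ and $s=\int_t^{t_1}a^{-2}dt'$. We take $t_1<1$ small, so that $a\le1$ and $H\asymp1/t$ on $(0,t_1]$. From (16),

$$\ell^2\lesssim a\lesssim\ell,\qquad t\lesssim a\ell,\qquad s\lesssim\ell/a. \tag{18}$$

Constants in $\lesssim$ and $O(\cdot)$ depend only on the background and on $Q$. Constants $C_m$ may also depend on an integer $m\ge5$. None depends on $t_1$. We choose $m$ first and $t_1$ last.

For the genericity argument we carry one parameter derivative through the estimates. Let $\psi$ be any of the six functions $\sin x^i,\cos x^i$. Vary the data at $t_1$ by $\phi\to\phi+\lambda\psi$, keeping $\beta$ fixed, and let $\partial_0=\partial_\lambda|_{\lambda=0}$ at fixed $(t,x)$.

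Multi-indices $\alpha$ refer to $(\partial_0,\dots,\partial_3)$ and always have $\alpha_0\le1$. We write $|\partial^jU|=\max_{|\alpha|=j}|\partial^\alpha U|$, and $\|\cdot\|$ for the $L^2(d^3x)$ norm.

At $t=t_1$ we require, for $1\le j\le m$ and for all six $\psi$,

$$\begin{gathered}|p|<1,\quad|\partial^jp|<\tfrac32,\quad|\partial^jY|<2,\quad|\partial^jn|<2/a,\quad|W|<1/t,\quad\beta<\pi/4,\\ |\partial^j\beta|+|\partial^j\log\mu|+|\log Q\kappa|<\tfrac12.\end{gathered} \tag{19}$$

These are open conditions, and the homogeneous solution satisfies them for small $t_1$. Finally, put $A=\sup_{\xi\ne0}|\xi|/|E\xi|$, so that $A\asymp\max_i|E^i|$.

**Proposition 2.** *There are $m$ and $M_0$ such that, for all sufficiently small $t_1$, every solution satisfying (19) obeys the following bounds on $(t_*,t_1]$:*

$$\begin{gathered}|p|,|\partial p|\le2,\qquad\kappa\asymp1,\qquad\beta+a|\partial\beta|\lesssim\ell^3,\\ c_s\lesssim\ell,\qquad|\dot p|\lesssim a\ell,\qquad|\partial\dot p|\lesssim\ell,\end{gathered} \tag{20}$$

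$$|\nabla\beta|^2+\ell^5a^{-2}A\lesssim\ell\,(t^{-2}+t^{-1}|W|), \tag{21}$$

$$|\dot\chi_\pm+\cos\beta\,\chi_\pm^2|\lesssim t^{-1}|\chi_\pm|+t^{-2}\quad\text{for a.e. }t, \tag{22}$$

$$-M_0/t\le\chi_-\le\chi_+\le M_0/(t-t_*). \tag{23}$$

*Proof.* Let $(t_b,t_1]$, with $t_b\ge t_*$, be the largest interval of this form on which

$$|p|\le2,\quad|\log Q\kappa|\le1,\quad|\partial^jp|\le2a^{1-j},\quad|\partial^j\beta|\le a^{-j}\quad(j=1,2,3). \tag{24}$$

Put $r=t-t_b$. We prove (20)–(23) on this interval, with $t_b$ in place of $t_*$, and then improve (24). All constants are independent of $t_b$.

**Step 1: pointwise bounds.** We have $\gamma\lesssim1/a$. Both $n$ and $\log\gamma$ have bounded derivatives of every positive order as functions of $p/a$. Using this, and integrating the equation for $\mu$ in (10), we get

$$|\partial^jU|+|\partial^j\log\gamma|+|\partial^j\log\mu|\lesssim a^{-j}\qquad(1\le j\le3).$$

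Integrating (5) gives

$$|\partial^jF|\lesssim a(1+a^{-j}s)\lesssim\ell a^{-j}\quad(0\le j\le2),\qquad|\partial E|\lesssim\ell/a.$$

The fourth row of $E$ is $p^TF/a=O(\gamma\ell)$. A monomial in $\det(E,n)$, or in one of its cofactors, contains at most one entry of that row. Since $\mu\asymp1/\gamma$, we have the following *counting rule*: in derivatives of $Z^i$ and of $\mu\det(E,n)$, one may count $\mu$ as $O(1)$ and each undifferentiated entry of $E$ as $O(\ell)$.

By (9), $\sin\beta\lesssim\ell^3$, so $\beta$ stays small by continuity. Equations (9) and (10) now give

$$|\partial^j\beta|\lesssim\ell^3a^{-j}\ \ (j\le2),\qquad|\partial^jZ|\lesssim\ell^2a^{-j},\quad|\partial^j\dot p|\lesssim\ell^5a^{-1-j}\ \ (j\le1). \tag{25}$$

Together with (18), this proves (20).

**Step 2: the rate of focusing.** Differentiating the equation for $y$ gives

$$\partial_xy(t)=I+\int_t^{t_1}\Big(\frac{\cos\beta}{a^2\gamma}\,\Pi\,\partial_xp-\frac1a\,\nu\otimes\partial_x\cos\beta\Big)dt'. \tag{26}$$

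The second term in the integral contributes $O(\int\ell^6a^{-2})=O(t_1)$. In the first, replace $\partial_xp(t')$ by $\partial_xp(t)$. By Fubini's theorem, the error is $O(\int s|\partial\dot p|)=O(\int\ell^2/a)=O(t_1)$. For small $t_1$ it follows that

$$|\xi|\le2|\partial_\xi y|+2s|\partial_\xi p|.$$

Since $p=-a\nu/n_4$, we have $|\partial_\xi p|\lesssim a\gamma^2|\partial_\xi n|\lesssim|\partial_\xi n|/a$. Using (18),

$$\frac{\ell^5}{a^2}|\xi|\lesssim\frac{\ell^5}{a^3}|E\xi|+\frac{\ell^6}{a^4}|\partial_\xi n|\lesssim\ell\Big(\frac{|E\xi|}{t^2}+\frac{|\partial_\xi n|}t\Big). \tag{27}$$

By (25), the pressure term in (12) is $O(\ell^5a^{-2}|\xi|)$. There $|E\xi|=1$ and $|\partial_\xi n|=|\chi|$, so (27) proves (22).

Because $\beta\ge0$, Taylor's theorem gives Glaeser's inequality $|\partial_x\beta|^2\lesssim\beta\sup|\partial_x^2\beta|$. Also $\beta A\lesssim|Z|\lesssim\ell^2$. Hence

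$$|\nabla\beta|^2\lesssim A^2\beta\,\ell^3a^{-2}\lesssim\ell^5a^{-2}A,$$

and (27) proves (21).

By (22), we can choose $M_0\ge2$ so that $|\chi_\pm|\ge M_0/t$ implies $\dot\chi_\pm\le-\frac23\chi_\pm^2$.

If $\chi_-\le-M_0/t$ at some time, this inequality persists forwards to $t_1$, which contradicts (19).

If $\chi_+\ge M_0/t$ at some time, then $(1/\chi_+)^{\displaystyle\cdot}\ge2/3$, and the inequality persists backwards. The solution is smooth on $(t_b,t]$, so $1/\chi_+$ cannot vanish there. Thus $1/\chi_+(t)\ge2r/3$.

This proves (23) with $t_b$ in place of $t_*$. Together with (21), it gives a constant $M\ge1$, *independent of $m$*, such that

$$|\nabla U|+H\le\Omega:=M/r. \tag{28}$$

**Step 3: the commuted equations.** Let $\mathcal L=\partial_t-B(Z^i)\partial_i$. For $1\le|\alpha|\le m$, set

$$\zeta_\alpha=\Lambda\partial^\alpha Y,\qquad\Psi_\alpha=\partial^\alpha U-\zeta_\alpha\cdot\nabla U.$$

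Note that $\partial^\alpha E_j=\partial_j\zeta_\alpha$. By the formula for the variation of a cofactor, the terms of $\partial^\alpha Z^i$ in which all derivatives fall on one entry of $E$ sum to

$$(Z^j\cdot\partial_j\zeta_\alpha)E^i-(E^i\cdot\partial_j\zeta_\alpha)Z^j.$$

Differentiating (8) and (9) therefore gives

$$\mathcal L\partial^\alpha U=(Z^j\!\cdot\partial_j\zeta_\alpha)B(E^i)\partial_iU-B(Z^j)(\partial_j\zeta_\alpha\cdot\nabla)U+H\partial^\alpha f(U)+\mathcal R_\alpha,$$

$$\partial^\alpha\sin\beta=Z^j\cdot\partial_j\zeta_\alpha+\mathcal R'_\alpha,$$

where $\mathcal R_\alpha$ and $\mathcal R'_\alpha$ collect the remaining Leibniz terms. On passing to $\Psi_\alpha$, the second term of the first equation cancels. We obtain

$$\mathcal L\Psi_\alpha=(\partial^\alpha\sin\beta-\mathcal R'_\alpha)B(E^i)\partial_iU+H\partial^\alpha f(U)-\dot\zeta_\alpha\cdot\nabla U-\zeta_\alpha\cdot\mathcal L\nabla U+\mathcal R_\alpha. \tag{29}$$

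We supplement it with

$$\dot\zeta_\alpha=\partial^\alpha(\cos\beta\,n)+H\mathsf P\zeta_\alpha,\qquad\partial_t\partial^\alpha\log\mu=H\partial^\alpha(|\nu|^2-3\sin^2\!\beta). \tag{30}$$

The term $\mathcal L\nabla U$ involves only first derivatives of $U$. Indeed, with indices $c,d,e\in\{1,\dots,4\}$,

$$[\partial_t,\nabla]=-E^j(\dot E_j\cdot\nabla)-n(\dot n\cdot\nabla),\qquad[\nabla_c,\nabla_d]=(n_cW_{de}-n_dW_{ce})\nabla_e.$$

Moreover $\mathcal L=\partial_t-\sin\beta\,B(e_c)\nabla_c$, with constant matrices $B(e_c)$. Equations (6)–(8) and (28) then give

$$|\mathcal L\nabla U|\lesssim\Omega^2. \tag{31}$$

**Step 4: the energy estimate.** Put $\delta=b/8$, $\rho=ar^\delta$ and $D=\rho\,\partial$. Then $\dot\rho\ge0$ and $\rho\gtrsim r$. Define

$$\mathcal E^2=\sum_{1\le|\alpha|\le m}\rho^{2|\alpha|}\Big(\|\Psi_\alpha\|^2+\Omega^2\|\zeta_\alpha\|^2+\|\partial^\alpha\log\mu\|^2\Big).$$

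By Step 1, the four *basic factors*

$$DU,\qquad D\log\mu,\qquad D^2U,\qquad\ell^{-1}DE$$

are $O(r^\delta)$ in $L^\infty$. Since $|\partial^\alpha U|\le|\Psi_\alpha|+\Omega|\zeta_\alpha|$, their scaled spatial derivatives satisfy the following $L^2$ bounds:

- for $DU$ and $D\log\mu$, the bound $C_m\mathcal E$ up to order $m-1$;
- for $D^2U$, the bound $C_m\mathcal E$ up to order $m-2$;
- for $\ell^{-1}DE$, the bound $C_m\mathcal E/(\ell\rho\Omega)\le C_mr^{-\delta}\mathcal E$ up to order $m-2$, because $r\lesssim a\ell$.

We use the Gagliardo–Nirenberg–Moser product inequality [22]:

$$\Big\|\prod_iD_x^{j_i}u_i\Big\|\le C_m\sum_i\|D_x^ju_i\|\prod_{i'\ne i}\|u_{i'}\|_\infty,\qquad j=\sum_ij_i.$$

Whenever $\partial_0$ occurs, we keep it inside a basic factor. There are three kinds of remainder.

*(a)* For a fixed smooth function $\Phi$, the difference $D^\alpha\Phi(U)-\Phi'(U)D^\alpha U$ consists of products with at least two factors derived from $DU$. Its norm is at most $C_mr^\delta\mathcal E$.

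*(b)* By the counting rule, each term of $\rho^{|\alpha|}\mathcal R'_\alpha$ is $O(\ell^3)$ times a product of derivatives of basic factors. If $E$ is differentiated, there are at least two factors, so $j\le m-2$. A factor $r^\delta$ then offsets the loss $r^{-\delta}$. The norm is at most $C_m\ell^3\mathcal E$.

*(c)* Each term of $\rho^{|\alpha|}\mathcal R_\alpha$ is $O(\ell^2/\rho)$ times a product of at least two such factors, with $|\alpha|+1$ derivatives in total. With three or more factors, $j\le m-2$. With two factors and no differentiated $E$, $j\le m-1$. With two factors, one of them from $E$, the other carries at least two derivatives of $U$, because the top term was removed in Step 3. Using $D^2U$ as its basic factor again gives $j\le m-2$. The norm is at most $C_m\ell^2\rho^{-1}\mathcal E\le C_m\ell^2\Omega\mathcal E$.

All other terms in (29) and (30) involve only the same multi-index $\alpha$. By (28) and (31), they contribute $O(\Omega\mathcal E^2)$ to the derivative of $\mathcal E^2$, with a constant independent of $m$. The same holds for the integration by parts in $\mathcal L$, since $|\partial_iZ^i|\lesssim1$, and for the derivative of $\Omega$, since $-\dot\Omega\le\Omega^2$. The derivative of $\rho$ has the favourable sign. Therefore

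$$-\frac d{dt}\mathcal E^2\le2\Omega\,\big[C+C_m(t_1^\delta+t_1^{2b})\big]\,\mathcal E^2,$$

with $C$ independent of $m$.

Set $N=M(C+1)$, and now fix $m$ so that $3(N+4)\le\delta(m-5/2)$. For small $t_1$, the bracket is at most $C+1$. By (19), $\mathcal E(t_1)\le C_m/(t_1-t_b)$. Gronwall's inequality gives

$$\mathcal E\le C_mr^{-N}. \tag{32}$$

**Step 5: closing the argument.** For $1\le j\le3$, the Gagliardo–Nirenberg inequality reads

$$\|\partial_x^ju\|_\infty\le C_m\|u\|_\infty^{1-\vartheta}\|\partial_x^{m-1}u\|^\vartheta,\qquad\vartheta=\frac j{m-5/2}.$$

Apply it to $u=\partial U$ and to $u=\partial\beta$. These are $O(\sigma)$, with $\sigma=1/a$ and $\sigma=\ell^3/a$ respectively. In both cases $\sigma\gtrsim r$, and $\|\partial_x^{m-1}u\|\le C_m\rho^{-m}r^{-N}$. The right side is therefore at most $C_m\sigma\rho^{-j}r^{-(N+4)\vartheta}$. By the choice of $m$,

$$|\partial^4U|\le C_ma^{-4}r^{-4\delta},\qquad|\partial^j\beta|\le C_m\ell^3a^{-j}r^{-4\delta}\quad(j=3,4).$$

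Since $4\delta<1$, splitting the integral at $t'=2t$ gives

$$\int_t^{t_1}a^{-2}(t'-t_b)^{-4\delta}dt'\lesssim t^{-4\delta}\ell/a.$$

Integrating (5) now yields $|\partial^3F|\le C_m\ell a^{-3}t^{-4\delta}$. Insert these bounds in (9) and (10), and note that $t^{4\delta}=\ell^{1/2}$. We find

$$a^3|\partial^3\beta|\le C_m\ell^{5/2},\qquad a^{j-1}|\partial^j\dot p|\le C_m\ell\,r^{-4\delta}\ \ (1\le j\le3),\qquad|\dot\kappa/\kappa|\lesssim\ell^6/t+\ell.$$

The time integrals of the last two bounds tend to zero with $t_1$, uniformly in $t_b$. Combined with (19), (25) and the monotonicity of $a$, they improve every inequality in (24) by a fixed margin. By continuity, $t_b=t_*$. ∎

### Caustic solutions

We now prove the Theorem. Let $\mathcal U$ be the set of data at $t_0$ whose solutions reach $t_1$ and satisfy (19). It is open, and the evolution maps it homeomorphically onto an open set of data at $t_1$. We may therefore work at $t_1$.

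**Curvature.** By (16) and (20),

$$t^2J=3q(1-q)+|\nu|^2(3q^2-q)+o(1)\ge q-o(1),$$

uniformly as $t\to0$. Also $t^2\sin^2\beta\,R\to0$, and (21) gives $|\omega|^2\lesssim\ell(t^{-2}+|\mathcal K|^2)$. For small $t_1$, Eq. (13) therefore yields $\sin^2\beta\,\bar R\le-q/t^2$. Since $\sin\beta\le c_s\lesssim\ell$, this proves (17) and the assertions of Case A.

**Every earlier breakdown is a caustic.** Suppose $t_*>0$. By (20), $d\phi$ is bounded, and $F$ has a bounded time derivative. So $F$ extends continuously to $t_*$.

If $\det F(t_*,\cdot)$ were everywhere positive, then $\beta$ would be bounded away from $0$ and $\pi$, and $\partial_y(p,\beta)$ would be bounded. This contradicts maximality. Hence $\det F(t_*,x_*)=0$ for some $x_*$.

Along this curve $c_s=\gamma\kappa\det F\to0$, so $\bar R\to-\infty$. Also $\det h\to0$, so $A\to\infty$. Equations (21) and (23) then force $\chi_+\to\infty$. By (22), $(1/\chi_+)^{\displaystyle\cdot}\to1$, and hence $(t-t_*)\chi_+\to1$. Finally, (11) and (23) give $\Theta\to+\infty$. This is Case B.

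**Proof of (i).** The integrand in (26) is $O(a^{-2})$. For $q<1/2$, the integral is uniformly small when $t_1$ is small. Thus $\det\partial_xy$ stays near $1$, and Case B is impossible.

**Openness in (ii).** A solution in Case B has $\chi_+>M_0/t$ at some regular point with $t\le t_1$. So do all nearby solutions. By (23), none of them can have $t_*=0$.

**Density in (ii).** Suppose that a nonempty open set of data belongs to Case A. Choose one datum in it, and consider

$$\phi(t_1)+\sum_{j=1}^6\lambda_j\psi_j,$$

with $\beta(t_1)$ fixed and $\lambda$ in a small ball of $\mathbb R^6$. Here $\psi_1,\dots,\psi_6$ are the functions $\sin x^i,\cos x^i$. Every member of this family has $t_*=0$ and satisfies Proposition 2.

By (20), as $t\to0$ the momentum $p(t,x,\lambda)$ converges in $C^1$, jointly in $(x,\lambda)$, to a limit $p_\infty$. Moreover

$$\partial_{\lambda_j}p_\infty=\partial_x\psi_j+O(t_1).$$

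The $3\times6$ matrix $(\partial_x\psi_j)$ has orthonormal rows, so $\partial_\lambda p_\infty$ has rank three. The zero set of $p_\infty$ is therefore a six-dimensional $C^1$ manifold.

Apply Sard's theorem to the projection of this manifold onto $\lambda$. For equal dimensions, $C^1$ regularity suffices [23]. We obtain a value of $\lambda$ for which $\partial_xp_\infty$ is invertible at every zero of $p_\infty(\cdot,\lambda)$. Fix that value.

There is at least one zero. Indeed, $\phi(t,\cdot)$ has a critical point for each $t$, and the labels of these points have a convergent subsequence as $t\to0$.

At any zero, (20) gives $|p|\lesssim ta\ell$, so $\gamma\to1$ and $\Pi\to I$. The integrand in (26) is then $a^{-2}(\partial_xp_\infty+o(1))$. Since $q\ge1/2$, we have $s\to\infty$, and hence

$$s^{-1}\partial_xy\longrightarrow\partial_xp_\infty.$$

The determinant of $\partial_xy$ is positive for every $t>0$. It follows that $\det\partial_xp_\infty>0$ at every zero.

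However, a map from the closed manifold $\mathbb T^3$ to $\mathbb R^3$ has degree zero, so the signs of these determinants sum to zero [23]. This contradiction proves density and completes the proof of the Theorem. ∎

## VI. Conclusion and Discussions

Near a homogeneous rolling DBI solution, the past of the emergent spacetime can be determined without symmetry and without hypotheses on the unknown solution. On the backgrounds (16), it is always singular.

For $w>1/3$, the emergent singularity is the Big Bang, and this behaviour is stable. For $0\le w\le1/3$, the homogeneous model is exceptional: the nearby data that reach the Big Bang form a closed, nowhere dense subset of $\mathcal U$. All other nearby solutions end where $g$ is smooth. There the sound speed vanishes, while the energy density $V/c_s-1$ and the emergent curvature diverge. Reversing time gives the same statements for collapse towards a Big Crunch.

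In this class, every breakdown is a loss of hyperbolicity. This establishes in three space dimensions, for these data, the picture suggested in [12].

The Theorem has three limits. First, the background is prescribed, so the gravitational field of the caustic is not included. Second, the data lie near a homogeneous solution, although the solutions become strongly nonlinear. Third, the estimates use $\ell^2\lesssim a$, and we make no claim for $q>2/3$. Proposition 1 needs neither of the last two restrictions.

**Keywords:** Raychaudhuri equation, DBI *k*-essence, emergent geometry, caustics, Big Bang.
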